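\documentclass{article}
\usepackage[titletoc,title]{appendix}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}
\newcommand{\Lk}{\otimes_R^{\mathbb L}\Bbbk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\fib}{fib}

\title{Singular vectors in generalized Verma modules of Heisenberg parabolic type:
$A_n$-series with arbitrary inducing modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the space of $\mf{sl}(n-r+2,\C)$-singular vectors in every generalized Verma
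module for the Heisenberg parabolic subalgebra of $\mf{sl}(n+2,\C)$. The inducing module is any
irreducible finite-dimensional module, and $1\le r\le n$ is arbitrary. Each multiplicity space is
a sum of at most four $\GL(r,\C)$-modules whose characters are products of skew Schur functions.
We obtain the higher cohomology of the nilradical in the same form. For scalar modules and $r<n$
we also give explicit singular vectors and the decomposition into indecomposable summands. As a
consequence, we find the multiplicities of covariant differential operators between arbitrary
irreducible homogeneous bundles on a CR-sphere and on a CR-subsphere of any positive codimension.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Consider reductive Lie algebras $\mf g'\subset\mf g$ with compatible parabolic subalgebras
$\mf p'\subset\mf p$, and a generalized Verma module $M$ for $(\mf g,\mf p)$. A vector of $M$ is
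$\mf g'$-singular if the nilradical $\mf u'$ of $\mf p'$ kills it. Singular vectors describe the
homomorphisms from generalized Verma modules of $\mf g'$ to $M$ and, dually, the covariant
differential operators from a flag manifold to a flag submanifold \cite{KOSS,KP}. Kobayashi's
character identity \cite{Ko} gives the class of $M|_{\mf g'}$ in the Grothendieck group. At
special parameters, that class determines neither the singular vectors nor the module structure.

K\v{r}i\v{z}ka and Somberg \cite{KS} treated $\mf g=\mf{sl}(n+2,\C)$ with the Heisenberg parabolic
subalgebra and $\mf g'=\mf{sl}(n-r+2,\C)$. They classified the singular vectors under two
assumptions: the inducing module is one-dimensional, and $n-r>2$. They left the finer module
structure open. Frahm and Weiske \cite{FW} later classified all symmetry breaking operators
between spherical principal series for the corresponding unitary groups. The pair
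$(\GL(3),\GL(2))$ was settled by Ditlevsen and Labriet \cite{DL}, and in a different way by
Ditlevsen, Kubo and P\'erez-Vald\'es \cite{DKP}. Kubo \cite{Ku} solved the analogous problem for
line bundles on a projective space and a hyperplane, including the branching law. In all these
works $M$ is induced from a character.

We remove both assumptions of \cite{KS}. For all highest weights $\lambda$, $\mu$ and all
$1\le r\le n$, Theorem~\ref{thm:main} gives an isomorphism of $\GL(r,\C)$-modules
\[
\Hom_{\mf g'}(M'(\mu),M(\lambda))\simeq X_0\oplus\langle d_1=1\rangle X_1\oplus
\langle d_2=1\rangle X_2\oplus\langle \max(d_1,d_2)<d_3\le 2\rangle X_3 .
\]
Here $\langle\,\cdot\,\rangle$ is $1$ if the condition holds and $0$ otherwise. The module $X_0$
is the multiplicity in the Grothendieck group. The modules $X_1,X_2,X_3$ come from
finite-dimensional branching laws, and $d_1,d_2,d_3$ are differences of lengths of permutations;
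see \eqref{eq:X} and \eqref{eq:d}. The same theorem computes every $H^j(\mf u',M(\lambda))$.
It follows that, outside three explicit families of $\lambda$, the restriction of $M(\lambda)$ is
a sum of tilting modules and so is determined by its character (Corollary~\ref{cor:tilting}).
For scalar modules and $r<n$ we write down all singular vectors and all indecomposable summands
(Theorems~\ref{thm:vectors} and \ref{thm:branching}).

Instead of solving the Fourier transformed equations as in \cite{KS}, we deform the two continuous
parameters, an idea going back to Jantzen \cite{Ja}, and resolve the inducing module by modules of
the form (character)$\,\otimes\,$($\mf g$-module). The terms of the resolution are realized by
harmonic elements in modules over a Weyl algebra, in the spirit of Howe's dual pairs \cite{Ho}.
The Fischer decomposition in the normal variables, which is also a main tool of \cite{KS}, then
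shows that all higher cohomology comes from three quotients. These are computed by the theorems
of Bott and Kostant, and the singular vectors are recovered from the Euler characteristic.

The article is organized as follows. Section~\ref{sec:1} fixes the notation and defines the
modules $X_i$. Section~\ref{sec:2} constructs the deformation and proves the vanishing statement
on which the rest depends. Section~\ref{sec:3} contains the main theorem, the scalar case and
examples. Section~\ref{sec:4} translates the result to CR-spheres, and Appendix~\ref{app} recalls
the Fischer decomposition.

We do not treat $r=0$, where there is no branching. For non-scalar $\lambda$ we determine the
singular vectors as a representation but give no closed formulas for them, and in the three
exceptional families we do not list the indecomposable summands.

\section{Generalized Verma modules and the branching problem}\label{sec:1}

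\subsection{Representation theoretical conventions}

Let $1\le r\le n$ and $m=n-r$. We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The basis of
$\C^{n+2}$ is indexed by $0,1,\dots,n,\infty$, in this order. Let $G=\GL(n+2,\C)$, with matrix
units $E_{ij}$ and diagonal weights $\veps_i$. Let $P$, $Q_1$, $Q_2$ be the block upper triangular
subgroups with blocks $(1,n,1)$, $(n+1,1)$, $(1,n+1)$, and put $Q_0=P$, $Q_3=G$. The Levi
decompositions are $\mf p=\mf l\oplus\mf u$ and $\mf q_i=\mf l_i\oplus\mf u_i$, the Levi subgroups
are $L$ and $L_i$, and a bar denotes the opposite nilradical.

The subgroup $G'=\GL(m+2,\C)$ occupies the indices $0,1,\dots,m,\infty$, and $K=\GL(r,\C)$ the
remaining ones. A prime denotes the corresponding object for $G'$.

Let $\lambda=(\lambda_0,\lambda_1,\dots,\lambda_n,\lambda_\infty)$, where
$\lambda_1\ge\dots\ge\lambda_n$ are integers and $\lambda_0,\lambda_\infty\in\C$. Let $V_\lambda$
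be the irreducible $\mf l$-module with highest weight $\lambda$, and set
$M(\lambda)=U(\mf g)\otimes_{U(\mf p)}V_\lambda$. Every generalized Verma module for the Heisenberg
parabolic subalgebra of $\mf{sl}(n+2,\C)$ is the restriction of some $M(\lambda)$, with the same
singular vectors. For a weight $\mu=(\mu_0,\dots,\mu_m,\mu_\infty)$ of the same kind, we study the
$K$-modules
\[
H^j(\lambda,\mu)=\Hom_{\mf l'}\big(V'_\mu,H^j(\mf u',M(\lambda))\big).
\]
In particular $H^0(\lambda,\mu)=\Hom_{\mf g'}(M'(\mu),M(\lambda))$. Only those $\mu$ with
$\mu_0-\lambda_0\in\Z$ and $\mu_\infty-\lambda_\infty\in\Z$ can occur, and we assume this
throughout. We use the truncations
\[
\lambda^\circ=(\lambda_1,\dots,\lambda_n),\quad \lambda^{(1)}=(\lambda_0,\lambda^\circ),\quad
\lambda^{(2)}=(\lambda^\circ,\lambda_\infty),\quad \lambda^{(3)}=\lambda ,
\]
and likewise for $\mu$.

\subsection{The theorems of Bott and Kostant}

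Call a sequence $\gamma=(\gamma_1,\dots,\gamma_k)$ \emph{regular} if it consists of integers and
the numbers $\gamma_i-i$ are distinct. In that case let $\ell(\gamma)$ be the number of
inversions, that is, of pairs $i<j$ with $\gamma_i-i<\gamma_j-j$. Let $\gamma_+$ be the dominant
weight for which the numbers $(\gamma_+)_i-i$ are a permutation of the $\gamma_i-i$. We write
$F_{\gamma_+}$ for the irreducible $\GL(k,\C)$-module with this highest weight.

Kostant's theorem \cite{Kos} reads as follows. Let $\mf v$ be the nilradical of a standard
parabolic subalgebra of $\mf{gl}(k,\C)$, let $V_\gamma$ be an irreducible module of its Levi
factor, and let $N$ be a rational $\GL(k,\C)$-module. Then the multiplicity space of $V_\gamma$ in
$H^j(\mf v,N)$ is $\Hom_{\GL(k)}(F_{\gamma_+},N)$ if $\gamma$ is regular and $j=\ell(\gamma)$, and
is zero otherwise.

Modules over $P$ and $Q_i$ are understood to be rational and finite-dimensional, unless they are
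induced modules. Restriction from $Q_i$ to $P$ has the left adjoint
$\Pi_iE=H^0(Q_i/P,Q_i\times_PE^*)^*$. Its derived functors are $H^j(Q_i/P,Q_i\times_PE^*)^*$, and
they can be computed from any left resolution by acyclic modules. Bott's theorem \cite{Bo} says,
for integral $\lambda$ and $i=1,2,3$, that the $j$-th derived functor vanishes on $V_\lambda$
unless $\lambda^{(i)}$ is regular and $j=\ell(\lambda^{(i)})$. In that case it is the irreducible
$Q_i$-module whose highest weight is obtained from $\lambda$ by replacing $\lambda^{(i)}$ with
$\lambda^{(i)}_+$. For $i=1,2$ we also use the left adjoint $\Pi_{3i}$ of restriction from $G$ to
$Q_i$. It satisfies $\Pi_3=\Pi_{3i}\Pi_i$, and by Bott's theorem an irreducible $Q_i$-module with
$G$-dominant highest weight is $\Pi_{3i}$-acyclic.

\subsection{The branching problem for the pair $(\mf g,\mf g')$}

For sequences $\gamma$ and $\gamma'$ with $k+r$ and $k$ terms, define the $K$-module
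\[
[\gamma/\gamma']=\Hom_{\GL(k)}(F_{\gamma'_+},F_{\gamma_+})
\]
if both are regular, and $[\gamma/\gamma']=0$ otherwise. Up to a power of the determinant, its
character is a skew Schur function. Put $S^k=S^k(\C^r)$ and $\bar S^k=(S^k)^*$, both zero for
$k<0$. The four modules in the main theorem are
\begin{equation}\label{eq:X}
\begin{aligned}
X_0&=S^{\lambda_0-\mu_0}\otimes[\lambda^\circ/\mu^\circ]\otimes\bar S^{\mu_\infty-\lambda_\infty},
&X_1&=[\lambda^{(1)}/\mu^{(1)}]\otimes\bar S^{\mu_\infty-\lambda_\infty},\\
X_2&=S^{\lambda_0-\mu_0}\otimes[\lambda^{(2)}/\mu^{(2)}],
&X_3&=[\lambda/\mu].
\end{aligned}
\end{equation}
Whenever $\lambda^{(i)}$ and $\mu^{(i)}$ are regular, we set
\begin{equation}\label{eq:d}
d_i=\ell(\mu^{(i)})-\ell(\lambda^{(i)}),\qquad i=1,2,3.
\end{equation}
Thus $d_i$ is defined if $X_i\ne0$, and all three are defined if $X_3\neq0$. In the formulas below,
a summand involving a zero module is simply omitted.

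\begin{lemma}\label{lem:euler}
In the representation ring of $K$ we have $\sum_j(-1)^jH^j(\lambda,\mu)=X_0$.
\end{lemma}

\begin{proof}
As a module over $\mf l'$ and $K$,
$M(\lambda)\simeq S(\bar{\mf u}')\otimes S(\C^r)\otimes S((\C^r)^*)\otimes V_\lambda$.
The eigenspaces of $E_{00}-E_{\infty\infty}$ in the cochain complex are finite-dimensional. Since
$(\mf u')^*\simeq\bar{\mf u}'$, the alternating sum of the $\Lambda^j(\mf u')^*$ cancels the first
factor. The multiplicity space of $V'_\mu$ in the remaining factors is $X_0$.
\end{proof}

\begin{lemma}\label{lem:length}
Let $\lambda$ and $\mu$ be regular, and put $\delta=d_3-d_1-d_2$. Then $\delta\in\{-1,0,1\}$.
\begin{enumerate}
\item[(1)] If $d_3>\max(d_1,d_2)$, then $d_1,d_2\ge1-\delta$ and $d_3\ge1$.
\item[(2)] If $d_3\le\min(d_1,d_2)$, then $\min(d_1,d_2)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ell(\lambda)=\ell(\lambda^{(1)})+\ell(\lambda^{(2)})+\epsilon(\lambda)$, where
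$\epsilon(\lambda)$ is $1$ if $(0,\infty)$ is an inversion and $0$ otherwise. Hence
$\delta=\epsilon(\mu)-\epsilon(\lambda)$. The inequality $d_3>d_2$ is equivalent to
$d_1\ge1-\delta$, and symmetrically. So in (1) we get $d_3\ge2-\delta\ge1$.

If (2) fails, then $1\le d_1,d_2\le-\delta$, so $\epsilon(\lambda)=1$ and $\epsilon(\mu)=0$. For
$\lambda$, each middle index $j$ then gives an inversion $(0,j)$ or $(j,\infty)$. For $\mu$, no
middle index gives both. Hence $d_1+d_2\le m-n<0$, a contradiction.
\end{proof}

\section{Deformation of generalized Verma modules}\label{sec:2}

\subsection{A square of induced modules}

Write $\lambda=\dot\lambda+\sigma\veps_0-\tau\veps_\infty$ with $\dot\lambda$ integral, choosing
$\sigma=0$ if $\lambda_0\in\Z$ and $\tau=0$ if $\lambda_\infty\in\Z$. Define $\dot\mu$ with the
same $\sigma,\tau$. Let $R$ be the localization of $\C[s,t]$ at $(s-\sigma,t-\tau)$, with residue
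field $\Bbbk=\C$, and put
\[
R_0=R,\qquad R_1=R/sR,\qquad R_2=R/tR,\qquad R_3=R/(s,t).
\]
Each of $R_1,R_2$ is zero or a discrete valuation ring, and $R_3$ is zero or $\Bbbk$. The weight
$\chi=s\veps_0-t\veps_\infty$ is an $R_i$-valued character of $\mf q_i$. For a $Q_i$-module $W$ and
a $P$-module $E$, set
\[
I_i(W)=U(\mf g)\otimes_{U(\mf q_i)}(W\otimes R_i),\qquad \mc M_i(E)=I_i(\Pi_iE),
\]
where $\mf q_i$ acts on $R_i$ by $\chi$. The functors $I_i$ are exact, and
$I_0(V_{\dot\lambda})\otimes_R\Bbbk=M(\lambda)$. The group $L_i$ acts rationally and $R$-linearly on
$I_i(W)$ through $U(\mf g)$ and $W$. The differential of this action differs from the action of
$\mf l_i$ by $\chi$.

The units of the adjunctions give a commutative square, functorial in $E$:
\begin{equation}\label{eq:square}
\begin{array}{ccc}
\mc M_0(E)&\longrightarrow&\mc M_1(E)\\
\downarrow&&\downarrow\\
\mc M_2(E)&\longrightarrow&\mc M_3(E).
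\end{array}
\end{equation}
By the tensor identity, the square of $F\otimes E$ is $F$ tensored with the square of $E$, for
every $G$-module $F$.

Let $\C_{a,b}$ be the character $a\veps_0-b\veps_\infty$ of $P$. We call a $P$-module \emph{basic}
if it has the form $F\otimes\C_{a,b}$ with $F$ a $G$-module and $a,b\in\N_0$.

\begin{lemma}\label{lem:basic}
Let $E$ be basic. Then $E$ is acyclic for $\Pi_1,\Pi_2,\Pi_3$, and $\Pi_iE$ is acyclic for
$\Pi_{3i}$. Every $P$-module is a quotient of a basic one, and every $Q_i$-module is a quotient of
$\Pi_iE$ for some basic $E$.
\end{lemma}

\begin{proof}
Acyclicity follows from Bott's theorem and the tensor identity. The line bundle with fibre
$\C_{-1,-1}$ is ample. So for any $P$-module $V$ and large $k$, the bundle with fibre
$V\otimes\C_{-k,-k}$ is generated by its space $F$ of sections. This gives a surjection
$F\otimes\C_{k,k}\to V$. If $V$ is a $Q_i$-module, the surjection factors through
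$\Pi_i(F\otimes\C_{k,k})$.
\end{proof}

\subsection{Realization over the Weyl algebra}

We use variables $x_i,y_i$ for $i=0,1,\dots,n,\infty$, and define modules over the Weyl algebras in
$x$ and in $y$ by
\begin{align*}
\mc A&=\bigoplus_{k\in\Z}R[x_1,\dots,x_n,x_\infty]\,e_k,
&\partial_{x_0}e_k&=e_{k-1},&x_0e_k&=(s+k+1)e_{k+1},\\
\mc B&=\bigoplus_{k\in\Z}R[y_0,y_1,\dots,y_n]\,f_k,
&\partial_{y_\infty}f_k&=f_{k-1},&y_\infty f_k&=(t+k+1)f_{k+1}.
\end{align*}
They are graded by $\deg e_k=\deg f_k=k$ and $\deg x_i=\deg y_i=1$. Tensor products of such modules
are taken over $R$ and are bigraded. The Lie algebra $\mf g$ acts on them by
$E_{ij}=x_i\partial_{x_j}-y_j\partial_{y_i}$, commuting with
$\square=\sum_i\partial_{x_i}\partial_{y_i}$.

Sending $e_k$ to $x_0^k/k!$ for $k\ge0$ and to $0$ for $k<0$ defines a surjection of Weyl algebra
modules
\[
\mc A\to\mc A^\flat=R_1[x_0,\dots,x_n,x_\infty].
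\]
Its kernel $\mc A^\sharp$ is spanned over $R[x_1,\dots,x_\infty]$ by the $se_k$ with $k\ge0$ and
the $e_k$ with $k<0$. Now $x_0e_{-1}=se_0$, and $s+k$ is a unit for every integer $k\neq0$.
Therefore
\begin{equation}\label{eq:sharp}
\mc A^\sharp=R[x_0^{\pm1},x_1,\dots,x_n,x_\infty]\,e_{-1}
\end{equation}
is free of rank one over the Laurent polynomial ring. Define $\mc B^\flat=R_2[y_0,\dots,y_\infty]$
and $\mc B^\sharp$ in the same way, with $y_\infty$ and $t$ in place of $x_0$ and $s$. Put
\[
\mc Z_0=\mc A\otimes\mc B,\quad \mc Z_1=\mc A^\flat\otimes\mc B,\quad
\mc Z_2=\mc A\otimes\mc B^\flat,\quad \mc Z_3=\mc A^\flat\otimes\mc B^\flat .
\]
The sequences
\begin{equation}\label{eq:seq}
\begin{gathered}
0\to\mc A^\sharp\otimes\mc B^\sharp\to\mc Z_0\to\mc Z_1\oplus\mc Z_2\to\mc Z_3\to0,\\
0\to\mc A^\flat\otimes\mc B^\sharp\to\mc Z_1\to\mc Z_3\to0,\qquad
0\to\mc A^\sharp\otimes\mc B^\flat\to\mc Z_2\to\mc Z_3\to0
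\end{gathered}
\end{equation}
are exact, where the map from $\mc Z_1\oplus\mc Z_2$ is the difference of the projections. This is
checked on each monomial, using $sR\cap tR=stR$.

\begin{lemma}\label{lem:model}
For $a,b\in\N_0$, the square \eqref{eq:square} of $\C_{a,b}$ is isomorphic to the square formed by
the kernels of $\square$ on the components $(\mc Z_i)_{a,b}$. For $i=0$ the isomorphism holds for
all $a,b\in\Z$, also with $R$ replaced by $\Bbbk$, and $\square$ maps $(\mc Z_0)_{a,b}$ onto
$(\mc Z_0)_{a-1,b-1}$.
\end{lemma}

\begin{proof}
The vector $e_af_b$ is killed by $\square$, and $\mf p$ acts on it by
$a\veps_0-b\veps_\infty+\chi$. This gives a map $\mc M_0(\C_{a,b})\to\ker\square$. Dropping the
symbols $e_k,f_k$ identifies $(\mc Z_0)_{a,b}$ with $R[x_1,\dots,x_\infty,y_0,\dots,y_n]$. In these
terms $\square=\partial_{x_\infty}+D$, where
$D=\partial_{y_0}+\sum_{j=1}^n\partial_{x_j}\partial_{y_j}$ is locally nilpotent and does not
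involve $x_\infty$. Solving recursively in powers of $x_\infty$, we see that $\square$ is onto and
that setting $x_\infty=0$ is a bijection from $\ker\square$ to
$R[x_1,\dots,x_n,y_0,\dots,y_n]$. The ideal $(x_\infty)$ is stable under $\bar{\mf u}$, which acts
on the quotient by
\[
E_{\infty0}=-y_0,\qquad E_{\infty j}=-y_j,\qquad E_{j0}=x_j-y_0\partial_{y_j}\qquad(1\le j\le n).
\]
The Poincar\'e--Birkhoff--Witt monomials, ordered in this way, therefore send $1$ to the monomial
basis up to signs. This proves the claims for $i=0$, over $R$ and over $\Bbbk$.

For $i=1$, the subspace $R_1[x_0,\dots,x_n]_af_b$ of $\ker\square$ is the $\mf q_1$-module
$\Pi_1\C_{a,b}\otimes R_1$. As before, setting $x_\infty=0$ identifies $\ker\square$ with
$R_1[x_0,\dots,x_n]_a\otimes R_1[y_0,\dots,y_n]$, and $E_{\infty j}$ acts there by $-y_j$ for
$0\le j\le n$. Hence the map $\mc M_1(\C_{a,b})\to\ker\square$ is bijective. The case $i=2$ is
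symmetric. For $i=3$ the kernel is zero if $R_3=0$, and otherwise it is the irreducible module of
harmonic polynomials of bidegree $(a,b)$.

In both squares every module is generated by the image of the highest weight vector of the upper
left corner. Matching these generators makes the four isomorphisms compatible.
\end{proof}

\subsection{Vanishing of cohomology}

Split $\square=\square'+\square''$ according to the indices of $G'$ and of $K$. Each module in
\eqref{eq:seq} has the form $Z'\otimes_\C\C[x'',y'']$. Here $Z'$ is the analogous module for $G'$,
and $x'',y''$ are the variables with indices $m+1,\dots,n$. The operator $\square'$ is locally
nilpotent on $Z'$, since it lowers the degree in $x_1,\dots,x_m,x_\infty,y_0,\dots,y_m$.

Because $r\ge1$, the operator $\square''$ has a $K$-equivariant right inverse $J$ of bidegree
$(1,1)$; see Appendix~\ref{app}. Then $\square=\square''(1+J\square')$, and $1+J\square'$ has the
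inverse $\Theta=\sum_{k\ge0}(-J\square')^k$. The operator $\Theta$ preserves the total bidegree and
commutes with $\mf g'$ and $K$. Consequently $\square$ is surjective, and we have an isomorphism of
Cauchy--Kovalevskaya type
\begin{equation}\label{eq:CK}
\Theta\colon Z'\otimes\mc H\xrightarrow{\ \sim\ }\ker\square,\qquad \mc H=\ker\square''\subset\C[x'',y''].
\end{equation}

\begin{proposition}\label{prop:key}
Let $E$ be basic.
\begin{enumerate}
\item[(1)] There is an exact sequence
$0\to\mc N_0(E)\to\mc M_0(E)\to\mc M_1(E)\oplus\mc M_2(E)\to\mc M_3(E)\to0$, and
$H^j(\mf u',\mc N_0(E))=0$ for $j>0$.
\item[(2)] For $i=1,2$ the map $\mc M_i(E)\to\mc M_3(E)$ is onto, and its kernel $\mc N_i(E)$
satisfies $H^j(\mf u_i',\mc N_i(E))=0$ for $j>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
A finite-dimensional $\mf g'$-module has a $\mf u'$-stable filtration with trivial quotients. So
tensoring with it preserves the vanishing statements, and we may take $E=\C_{a,b}$. Since $\square$
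is surjective on every term of \eqref{eq:seq}, passing to its kernels in bidegree $(a,b)$ keeps the
sequences exact. With Lemma~\ref{lem:model} this gives the exactness claims.

By \eqref{eq:CK}, the $\mf g'$-module $\mc N_0(E)$ is a direct sum of bihomogeneous components of
$\mc A'^\sharp\otimes\mc B'^\sharp$. By \eqref{eq:sharp}, setting $x_0=y_\infty=1$ identifies each
component with $R[x_1,\dots,x_m,x_\infty,y_0,\dots,y_m]$. The action of $\mf u'$ becomes
\[
E_{0j}=\partial_{x_j}-y_j\partial_{y_0},\qquad E_{j\infty}=x_j\partial_{x_\infty}-\partial_{y_j},
\qquad E_{0\infty}=\partial_{x_\infty}-\partial_{y_0}\qquad(1\le j\le m).
\]
These vector fields kill $z=y_0+\sum_jx_jy_j+x_\infty$. Using $z$ as a coordinate in place of
$y_0$, they become $\partial_{x_j}$, $x_j\partial_{x_\infty}-\partial_{y_j}$ and
$\partial_{x_\infty}$, which form a basis of the module of polynomial vector fields on $\C^{2m+1}$.
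The cochain complex of $\mf u'$ is therefore the polynomial de Rham complex of $\C^{2m+1}$ tensored
with $R[z]$. It is exact in positive degrees.

Similarly, $\mc N_1(E)$ is a direct sum of components of $\mc A'^\flat\otimes\mc B'^\sharp$. Each of
them is the tensor product of a finite-dimensional $\mf g'$-module with $R_1[y_0,\dots,y_m]$, on
which the basis $E_{j\infty}$ of $\mf u'_1$ acts by $-\partial_{y_j}$, $0\le j\le m$. The
polynomial Poincar\'e lemma applies again. The case $i=2$ is symmetric.
\end{proof}

\section{$A_n$-series of Lie algebras: singular vectors and branching laws}\label{sec:3}

\subsection{The complexes attached to the square}

Fix $\lambda$, $\mu$ and an irreducible $K$-module $\xi$. Let $\nu_i$ be the multiplicity of $\xi$
in $X_i$, and $h^j$ its multiplicity in $H^j(\lambda,\mu)$. For the modules $N$ of
Section~\ref{sec:2}, put
\[
\Phi(N)=\Hom_{L'\times K}\big(V'_{\dot\mu}\boxtimes\xi,\ \Lambda^\bullet(\mf u')^*\otimes N\big).
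\]
This is a complex of $R$-modules in degrees $0,\dots,2m+1$, and $\Phi$ is exact. The terms of
$\Phi(I_i(W))$ are free $R_i$-modules of finite rank.

By Lemma~\ref{lem:basic}, there is a left resolution $E_\bullet\to V_{\dot\lambda}$ by basic
modules, possibly infinite. We place $E_k$ in degree $-k$. Let $\mc K_i$ be the total complex of
$\Phi(\mc M_i(E_\bullet))$, which is a bounded above complex of $R_i$-modules. The square gives maps
$\phi_i\colon\mc K_i\to\mc K_3$ for $i=1,2$. We work in derived categories, write
$\fib\phi=\operatorname{cone}(\phi)[-1]$, and denote by $D^{\le k}$ the class of complexes with no
cohomology above degree $k$.

Since $I_0$ is exact, $\mc K_0\simeq\Phi(I_0(V_{\dot\lambda}))$. Hence
\begin{equation}\label{eq:h}
h^j=\dim H^j(\mc K_0\Lk).
\end{equation}
If $\lambda$ is regular, Bott's theorem gives
$\mc M_3(E_\bullet)\simeq F_{\lambda_+}[\ell(\lambda)]$. Otherwise this complex is exact. Kostant's
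theorem for $G'$ then yields
\begin{equation}\label{eq:K3}
\mc K_3\simeq\Bbbk^{\nu_3}[-d_3].
\end{equation}

\begin{lemma}\label{lem:Ki}
Let $i\in\{1,2\}$. Then $\mc K_i\simeq0$ unless $\lambda^{(i)}$ and $\mu^{(i)}$ are both regular.
If they are, then
\begin{enumerate}
\item[(1)] $\fib\phi_i\in D^{\le d_i}$;
\item[(2)] $\mc K_i\simeq R_i^{\nu_i}[-d_i]\oplus\langle d_3>d_i\rangle\,\Bbbk^{\nu_3}[-d_3]$, and
$\phi_i$ maps the second summand, when it is present, isomorphically onto $\mc K_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $i=1$; the other case is symmetric. If $\lambda_0\notin\Z$, then $R_1=0$. If
$\lambda_0\in\Z$ and $\lambda^{(1)}$ is not regular, then $\Pi_1E_\bullet$ is exact. So assume that
$\lambda^{(1)}$ is regular, and put $p=\ell(\lambda^{(1)})$. Then $\Pi_1E_\bullet\simeq W[p]$, where
$W$ is irreducible with highest weight $(\lambda^{(1)}_+,\dot\lambda_\infty)$. Hence
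$\mc K_1\simeq\Phi(I_1(W))[p]$.

Let $N$ be $I_1(W)$, or $\mc N_1(E)$ for a basic $E$. It is a rational $L_1'$-module. Apply the
Hochschild--Serre spectral sequence for the ideal $\mf u_1'\subset\mf u'$, and Kostant's theorem for
$\mf u'/\mf u'_1\simeq\mf u'\cap\mf l_1'$. If $\mu^{(1)}$ is not regular, we get $\Phi(N)\simeq0$,
which proves the first claim. If it is regular, only one column survives, and
\begin{equation}\label{eq:HS}
H^j(\Phi(N))\simeq\Hom_{L_1'\times K}\big(W'\boxtimes\xi,\ H^{j-p'}(\mf u_1',N)\big).
\end{equation}
Here $p'=\ell(\mu^{(1)})$, and $W'$ is irreducible with highest weight
$(\mu^{(1)}_+,\dot\mu_\infty)$.

(1) By Lemma~\ref{lem:basic} and the usual construction of resolutions, there is a
quasi-isomorphism of complexes $W_\bullet\to\Pi_1E_\bullet$ such that $W_k=0$ for $k<p$ and
$W_k=\Pi_1E_k'$ with $E_k'$ basic for $k\ge p$. Both complexes consist of $\Pi_{31}$-acyclic
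modules. So this map stays a quasi-isomorphism after applying $I_1$ or $I_3\Pi_{31}$. The map
$\phi_1$ comes from the natural transformation $I_1\to I_3\Pi_{31}$, and may thus be computed on
$W_\bullet$. By Proposition~\ref{prop:key}(2), $\fib\phi_1$ is the total complex of a double complex
whose columns are the $\Phi(\mc N_1(E'_k))$, placed in degrees $-k\le-p$. By the same proposition
and \eqref{eq:HS}, each column has cohomology only in degree $p'$. Hence
$\fib\phi_1\in D^{\le p'-p}=D^{\le d_1}$.

(2) By (1), $H^j(\phi_1)$ is an isomorphism for $j>d_1$. By \eqref{eq:HS} for $N=I_1(W)$, we have
$H^j(\mc K_1)=0$ for $j<d_1$, and $H^{d_1}(\mc K_1)$ is a finitely generated torsion-free
$R_1$-module, hence free. The higher cohomology is torsion by \eqref{eq:K3}, so the rank of
$H^{d_1}(\mc K_1)$ is an Euler characteristic. As an $(L_1'\times K)$-module,
\[
I_1(W)\simeq S(\bar{\mf u}_1')\otimes S((\C^r)^*)\otimes W\otimes R_1 .
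\]
The argument of Lemma~\ref{lem:euler} shows that this Euler characteristic is $\nu_1$. Finally, a
complex over a discrete valuation ring is isomorphic to the sum of its shifted cohomology modules.
\end{proof}

\subsection{General structure of singular vectors}

\begin{theorem}\label{thm:main}
Let $1\le r\le n$, and let $\lambda$, $\mu$ be any weights as in Section~\ref{sec:1}. As a
$K$-module,
\begin{equation}\label{eq:H0}
\Hom_{\mf g'}(M'(\mu),M(\lambda))\simeq X_0\oplus\langle d_1=1\rangle X_1\oplus
\langle d_2=1\rangle X_2\oplus\langle\max(d_1,d_2)<d_3\le2\rangle X_3 .
\end{equation}
For $j\ge1$,
\begin{equation}\label{eq:Hj}
H^j(\lambda,\mu)\simeq\tbinom{1}{d_1-j}X_1\oplus\tbinom{1}{d_2-j}X_2\oplus
\langle d_3>\max(d_1,d_2)\rangle\tbinom{2}{d_3-j}X_3 ,
\end{equation}
where $\binom{k}{i}=0$ unless $0\le i\le k$.
\end{theorem}

\begin{proof}
For bounded above complexes of $R$-modules, write $\mc C\sim\mc C'$ if $\mc C\Lk$ and $\mc C'\Lk$
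have isomorphic cohomology in every positive degree. This holds whenever there is a map
$\mc C\to\mc C'$ whose fibre lies in $D^{\le0}$, because the derived tensor product preserves
$D^{\le0}$.

Put $\mc K=\fib(\mc K_1\oplus\mc K_2\to\mc K_3)$. By Proposition~\ref{prop:key}(1), there is a map
$\mc K_0\to\mc K$ whose fibre is the total complex of $\Phi(\mc N_0(E_\bullet))$. Each
$\Phi(\mc N_0(E_k))$ has cohomology only in degree $0$, so this fibre lies in $D^{\le0}$. Thus
$\mc K_0\sim\mc K$. We claim that
\begin{equation}\label{eq:L}
\mc K\sim\mc L:=R_1^{\nu_1}[-d_1]\oplus R_2^{\nu_2}[-d_2]\oplus
\langle d_3>\max(d_1,d_2)\rangle\,\Bbbk^{\nu_3}[-d_3].
\end{equation}
There are three cases.

\emph{Case 1: $\nu_3=0$.} Then $\mc K_3\simeq0$, and $\mc K\simeq\mc K_1\oplus\mc K_2\simeq\mc L$ by
Lemma~\ref{lem:Ki}.

\emph{Case 2: $\nu_3\ne0$ and $d_3>\min(d_1,d_2)$.} By symmetry assume $d_3>d_1$. By
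Lemma~\ref{lem:Ki}(2), $\phi_1$ is a split epimorphism with fibre $R_1^{\nu_1}[-d_1]$. Hence
$\mc K\simeq R_1^{\nu_1}[-d_1]\oplus\mc K_2\simeq\mc L$.

\emph{Case 3: $\nu_3\ne0$ and $d_3\le\min(d_1,d_2)$.} By Lemma~\ref{lem:length}(2) and symmetry,
assume $d_2\le0$. The projection $\mc K\to\mc K_1$ has fibre $\fib\phi_2$, which lies in $D^{\le0}$
by Lemma~\ref{lem:Ki}(1). So $\mc K\sim\mc K_1\simeq R_1^{\nu_1}[-d_1]$. The only other summand of
$\mc L$ is $R_2^{\nu_2}[-d_2]$, and it lies in $D^{\le0}$. This proves \eqref{eq:L}.

The Koszul resolutions give $R_i\Lk\simeq\Bbbk\oplus\Bbbk[1]$ for $i=1,2$ if $R_i\neq0$, and
$\Bbbk\Lk\simeq\Bbbk\oplus\Bbbk^2[1]\oplus\Bbbk[2]$. By \eqref{eq:h} and \eqref{eq:L}, the two sides
of \eqref{eq:Hj} contain $\xi$ equally often. Since $\xi$ is arbitrary, \eqref{eq:Hj} follows.

By Lemma~\ref{lem:euler}, $h^0=\nu_0+h^1-h^2+h^3-\dotsb$. For $i=1,2$, the terms with $X_i$
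contribute $\nu_i$ to this sum if $d_i=1$. They are absent if $d_i\le0$ and cancel if $d_i\ge2$. If
$d_3>\max(d_1,d_2)$, then $d_3\ge1$ by Lemma~\ref{lem:length}(1). The terms with $X_3$ then
contribute $\nu_3$ for $d_3=1$, $(2-1)\nu_3$ for $d_3=2$, and $0$ for $d_3\ge3$. This proves
\eqref{eq:H0}.
\end{proof}

Recall that an object of the parabolic category $\mc O^{\mf p'}$ is tilting if it has a filtration
by generalized Verma modules and also one by their duals. An object with a filtration of the first
kind is tilting if and only if $\Ext^1(M'(\mu),\,\cdot\,)$ vanishes on it for all $\mu$, and tilting
objects are determined by their characters \cite{Ri,So}.

\begin{corollary}\label{cor:tilting}
The following are equivalent.
\begin{enumerate}
\item[(1)] $H^0(\lambda,\mu)\simeq X_0$ for all $\mu$.
\item[(2)] $H^j(\mf u',M(\lambda))=0$ for all $j>0$.
\item[(3)] $M(\lambda)|_{\mf g'}$ is a direct sum of tilting modules.
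\item[(4)] None of the following holds:
\begin{enumerate}
\item[(a)] $\lambda^{(1)}$ is regular and $\ell(\lambda^{(1)})<m$;
\item[(b)] $\lambda^{(2)}$ is regular and $\ell(\lambda^{(2)})<m$;
\item[(c)] $\lambda$ is regular, $\ell(\lambda^{(1)})=\ell(\lambda^{(2)})=m$ and $\ell(\lambda)=2m$.
\end{enumerate}
\end{enumerate}
\end{corollary}

\begin{proof}
The module $M(\lambda)$ is free over $U(\bar{\mf u}')$. Hence the $\mf g'$-submodules generated by
the successive eigenspaces of $E_{00}-E_{\infty\infty}$, starting from the top, form a filtration by
sums of modules $M'(\mu)$. Each generalized central character of $\mf g'$ involves only finitely
many of them. Since $\Ext^1(M'(\mu),M(\lambda))=H^1(\lambda,\mu)$, condition (3) is equivalent to
$H^1(\mf u',M(\lambda))=0$.

Suppose (a) holds. For given $\mu^{(1)}_+$, the length $\ell(\mu^{(1)})$ takes every value from $0$
to $m$. So there is $\mu$ with $\mu_\infty=\lambda_\infty$, $X_1\ne0$ and $d_1=1$. Case (b) is
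symmetric. In case (c), choose $\mu$ with $X_3\ne0$ and $\ell(\mu)=2m+1$, so that $d_1=d_2=0$ and
$d_3=1$. In each case Theorem~\ref{thm:main} shows that (1), (2) and (3) fail.

Now assume (4). Then $d_1,d_2\le0$ whenever they are defined. If $d_3>\max(d_1,d_2)$,
Lemma~\ref{lem:length}(1) would give $d_1=d_2=0$ and $\delta=1$, and (c) would hold. So all the
conditional summands in Theorem~\ref{thm:main} are absent, and (1), (2) and (3) hold.
\end{proof}

\subsection{Scalar generalized Verma modules}

In this subsection $m\ge1$ and $\lambda=(a,0,\dots,0,-b)$ with $a,b\in\C$. This is the weight
$a\omega_1+b\omega_{n+1}$ of \cite{KS}. For $\alpha\in a+\Z$ and $\beta\in b+\Z$, write
$M'(\alpha,\beta)=M'(\alpha,0,\dots,0,-\beta)$. Let $\mc F(\alpha,\beta)$ be the bihomogeneous
component of $\mc Z_0'\otimes_R\Bbbk$ which contains
$v_{\alpha,\beta}=e_{\alpha-\sigma}f_{\beta-\tau}$. Lemma~\ref{lem:model} for $G'$ gives an exact
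sequence of $\mf g'$-modules
\begin{equation}\label{eq:F}
0\to M'(\alpha,\beta)\to\mc F(\alpha,\beta)\xrightarrow{\ \square'\ }\mc F(\alpha-1,\beta-1)\to0 .
\end{equation}
The same lemma for $G$ and \eqref{eq:CK}, both over $\Bbbk$, give an isomorphism of
$(\mf g',K)$-modules
\begin{equation}\label{eq:sep}
\Theta\colon\bigoplus_{c,d\in\N_0}\mc F(a-c,b-d)\boxtimes\mc H_{c,d}\xrightarrow{\ \sim\ }M(\lambda).
\end{equation}

Let $\mc W(\alpha,\beta)\subset M'(\alpha,\beta)$ consist of the following vectors, where
$v=v_{\alpha,\beta}$:
\begin{center}
\begin{tabular}{lll}
(I)&$v$&always;\\[2pt]
(II)&$E_{10}^{\alpha+1}v$&if $\alpha\in\N_0$;\\[2pt]
(III)&$E_{\infty m}^{\beta+1}v$&if $\beta\in\N_0$;\\[2pt]
(IV)&$E_{10}^{\alpha+1}E_{\infty m}^{\beta+1}v$&if $\alpha,\beta\in\N_0$ and $m\ge2$;\\[2pt]
(V)&$E_{\infty1}^{\alpha+\beta+2}E_{10}^{\alpha+1}v$ and
$E_{10}^{\alpha+\beta+2}E_{\infty1}^{\beta+1}v$&if $\alpha,\beta\in\N_0$ and $m=1$.
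\end{tabular}
\end{center}
They are nonzero because $\bar{\mf u}'$ acts freely. They are highest weight vectors for $\mf g'$
by the usual $\mf{sl}(2)$ computation with simple roots. Put $q'=\sum x_iy_i$, summed over the
indices of $G'$. This operator commutes with $\mf g'$.

\begin{theorem}\label{thm:vectors}
Let $1\le r<n$. The span of the $\mf g'$-highest weight vectors of $\mc F(\alpha,\beta)$ has the
basis $(q')^kw$, where $k\in\N_0$ and $w\in\mc W(\alpha-k,\beta-k)$. These vectors have pairwise
distinct weights. Consequently $M(\lambda)^{\mf u'}$ is the direct sum of the irreducible
$\mf l'$-modules with highest weight vectors
\[
\Theta\big((q')^kw\otimes h\big),\qquad c,d,k\in\N_0,\quad w\in\mc W(a-c-k,\,b-d-k),
\]
where $h$ runs through a basis of $\mc H_{c,d}$.
\end{theorem}

\begin{proof}
Multiplication by $q'$ is injective, since its leading term with respect to $x_1$ is $x_1y_1$. The
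weight of a vector in the list determines its type and $(\alpha,\beta)$. For $m\ge2$ the type is
seen from the middle entries. For $m=1$ the five weights are
\[
(\alpha,0,-\beta),\ \ (-1,\alpha+1,-\beta),\ \ (\alpha,-\beta-1,1),\ \
(-1,-\beta-1,\alpha+2),\ \ (-\beta-2,\alpha+1,1),
\]
and they never coincide in the stated ranges. So the displayed vectors are independent. Those built
on a fixed $w\in\mc W(a-c,b-d)$ span $\bigoplus_k\mc H_{c-k,d-k}\simeq S^c\otimes\bar S^d$.

We show that they exhaust \eqref{eq:H0}. The module $X_0$ is nonzero exactly at the weights of type
(I), where it equals $S^c\otimes\bar S^d$. If $\lambda^{(1)}$ is regular, then either $a\in\N_0$ and
$\ell(\lambda^{(1)})=0$, or $\ell(\lambda^{(1)})=n$ and $d_1<0$. So $X_1\ne0$ and $d_1=1$ force
$a\in\N_0$ and $\mu^{(1)}_+=(a-c,0,\dots,0)$ with $0\le c\le a$. Then $\mu$ is the weight of type
(II), and $X_1=S^c\otimes\bar S^d$. In the same way $X_2$ accounts for type (III).

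If the summand $X_3$ occurs, then $d_1,d_2\ge0$ by Lemma~\ref{lem:length}(1), so $a,b\in\N_0$. The
branching law for harmonic polynomials, which is \eqref{eq:CK} for $\mc Z_3$, gives
$\mu_+=(a-c,0,\dots,0,d-b)$ with $0\le c\le a$ and $0\le d\le b$, and $X_3=S^c\otimes\bar S^d$. The
condition $\max(d_1,d_2)<d_3\le2$ means $(d_1,d_2,d_3)=(1,1,2)$ if $m\ge2$, and $(1,0,2)$ or
$(0,1,2)$ if $m=1$. These are the weights of types (IV) and (V).

This proves the statement on $M(\lambda)$. The statement on $\mc F(\alpha,\beta)$ follows by taking
$(a,b)=(\alpha,\beta)$ and the summand $c=d=0$ of \eqref{eq:sep}.
\end{proof}

For $m>2$, the types (I)--(IV) are the four cases of \cite{KS}. The theorem shows that this list
remains complete for $m=2$ and changes for $m=1$.

Put $\kappa(\alpha,\beta)=\alpha+\beta+m+1$. The Casimir element $\sum E_{ij}E_{ji}$ of $\mf g'$ acts
on $M'(\alpha,\beta)$ by
\begin{equation}\label{eq:cas}
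\tfrac12\big(\kappa(\alpha,\beta)^2+(\alpha-\beta)^2-(m+1)^2\big).
\end{equation}
Let $N(\alpha,\beta)$ be its generalized eigenspace in $\mc F(\alpha,\beta)$ for this eigenvalue.

\begin{theorem}\label{thm:branching}
Let $1\le r<n$. The $\mf g'$-modules $N(\alpha,\beta)$ are indecomposable. If
$\kappa=\kappa(\alpha,\beta)$ is not in $\N$, then $N(\alpha,\beta)=M'(\alpha,\beta)$. If
$\kappa\in\N$, there is a non-split exact sequence
\[
0\to M'(\alpha,\beta)\to N(\alpha,\beta)\to M'(\alpha-\kappa,\beta-\kappa)\to0 .
\]
For all $a,b\in\C$,
\[
M(a,0,\dots,0,-b)\simeq\bigoplus_{c,d\in\N_0}N(a-c,b-d)\boxtimes\bigoplus_k\mc H_{c-k,d-k}
\]
as a $(\mf g',K)$-module. Here $0\le k\le\min(c,d)$, and in addition $k<-\kappa(a-c,b-d)$ if
$\kappa(a-c,b-d)$ is a negative integer.
\end{theorem}

\begin{proof}
By \eqref{eq:F}, the kernels of the powers of $\square'$ form an exhaustive filtration of
$\mc F(\alpha,\beta)$ with quotients $M'(\alpha-k,\beta-k)$, $k\in\N_0$. By \eqref{eq:cas}, two
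steps $k\ne k'$ have the same eigenvalue exactly when $k+k'=\kappa$. This gives the equality and the
exact sequence. If an eigenvalue first occurs at step $k$, then $(\square')^k$ maps its generalized
eigenspace isomorphically onto $N(\alpha-k,\beta-k)$. Hence
\[
\mc F(\alpha,\beta)\simeq\bigoplus_kN(\alpha-k,\beta-k),
\]
where $k\in\N_0$, and the values $\kappa/2<k\le\kappa$ are omitted if $\kappa\in\N$. In terms of
$\kappa_0=\kappa(\alpha-k,\beta-k)=\kappa-2k$, the omitted values are those with $-\kappa_0\in\N$
and $k\ge-\kappa_0$. Substituting this into \eqref{eq:sep} gives the decomposition.

Let $\kappa\in\N$. The commutation relation between $\square'$ and $q'$ gives
\[
\square'(q')^kv_{\alpha',\beta'}=k\big(\kappa(\alpha',\beta')+k\big)(q')^{k-1}v_{\alpha',\beta'} .
\]
So $(q')^\kappa v_{\alpha-\kappa,\beta-\kappa}$ lies in $\ker\square'=M'(\alpha,\beta)$. By
Theorem~\ref{thm:vectors}, it is the only highest weight vector of its weight in
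$\mc F(\alpha,\beta)$, up to a scalar. A splitting would produce another one, so the sequence does
not split.

Finally, let $N(\alpha,\beta)=N_1\oplus N_2$. The weight space of $v_{\alpha,\beta}$ is
one-dimensional, so we may assume $M'(\alpha,\beta)\subset N_1$. If $\kappa\notin\N$, then $N_2=0$.
Otherwise $N_2$ is a direct summand of the indecomposable module
$M'(\alpha-\kappa,\beta-\kappa)$, and it must be zero because the sequence does not split.
\end{proof}

\subsection{Examples}

\begin{enumerate}
\item[(1)] Let $m=0$. Then $d_1,d_2\le0$, and $H^0(\lambda,\mu)\simeq X_0$ unless $\lambda$ is
dominant integral and $\mu$ is regular of length one. In that case
$H^0(\lambda,\mu)\simeq X_0\oplus[\lambda/\mu]$. For $n=1$ the dimension is two exactly when in
addition $\mu_+$ interlaces $\lambda$. This is the multiplicity two phenomenon of \cite{DL,DKP}.

\item[(2)] All four summands of \eqref{eq:H0} can occur together. Take $n=4$, $r=2$,
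$\lambda=(1,1,0,0,-1,-1)$ and $\mu=(-1,1,-1,1)$. Then $(d_1,d_2,d_3)=(1,1,2)$, and
\[
X_0=S^2\otimes\bar S^2,\qquad X_1=\det\otimes\,\bar S^2,\qquad X_2=S^2\otimes{\det}^{-1},\qquad X_3=\C .
\]
So $\Hom_{\mf g'}(M'(\mu),M(\lambda))$ has dimension $16$, while the multiplicity of $M'(\mu)$ in the
Grothendieck group is $9$.
\end{enumerate}

\section{CR-equivariant differential operators}\label{sec:4}

Let $G_{\mathbb R}=\mathrm U(n+1,1)$ and $G'_{\mathbb R}=\mathrm U(m+1,1)$. Their flag manifolds are
the CR-spheres $S^{2n+1}\supset S^{2m+1}$. The irreducible homogeneous vector bundles on $S^{2n+1}$
are the bundles $\mc V_\lambda$ with fibre $V_\lambda^*$, where $\lambda_0+\lambda_\infty\in\Z$.
Define $\mc V'_\mu$ on $S^{2m+1}$ in the same way. The parabolic subgroup of $G'_{\mathbb R}$ is
connected. Hence the duality theorem of \cite{KP} identifies the space of
$G'_{\mathbb R}$-equivariant differential operators
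\[
C^\infty(S^{2n+1},\mc V_\lambda)\longrightarrow C^\infty(S^{2m+1},\mc V'_\mu)
\]
with $\Hom_{\mf g'}(M'(\mu),M(\lambda))$.

\begin{corollary}
For all $0\le m<n$ and all irreducible homogeneous bundles $\mc V_\lambda$ and $\mc V'_\mu$, the
space of these operators is isomorphic, as a $\mathrm U(n-m)$-module, to the right hand side of
\eqref{eq:H0}.
\end{corollary}

\begin{appendices}
\section{The Fischer decomposition for $\mf{gl}(r,\C)$}\label{app}

Let $r\ge1$. On the polynomial ring $\C[x'',y'']$ in $2r$ variables, consider $q''=\sum x_jy_j$ and
$\square''=\sum\partial_{x_j}\partial_{y_j}$. Both commute with $K$, and $[\square'',q'']$ is the
total Euler operator plus $r$. Let $\mc H_{c,d}$ be the kernel of $\square''$ in bidegree $(c,d)$.
For $h\in\mc H_{c,d}$ we obtain
\[
\square''\big((q'')^{k+1}h\big)=(k+1)(k+c+d+r)\,(q'')^kh ,
\]
and the scalar is never zero. Induction on the degree gives
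$\C[x'',y'']=\bigoplus_{k,c,d}(q'')^k\mc H_{c,d}$. In particular
$S^c\otimes\bar S^d\simeq\bigoplus_k\mc H_{c-k,d-k}$. The right inverse of $\square''$ used in
Section~\ref{sec:2} is
\[
J\big((q'')^kh\big)=\frac{(q'')^{k+1}h}{(k+1)(k+c+d+r)} .
\]
\end{appendices}

\end{document}
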